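\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title[On the multiplicity of almost isometric complex analytic sets]
{On the multiplicity of almost isometric complex analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bi-Lipschitz homeomorphisms preserve the smoothness of complex analytic sets. By a theorem of Comte they also preserve any given multiplicity, provided that their distortion is small in terms of that multiplicity. We show that no bound on the distortion works for all multiplicities. For every $\varepsilon>0$ we construct two complex cones in $\C^{30}$, with isolated singularities and different multiplicities, and a $(1+\varepsilon)$-bi-Lipschitz homeomorphism of $\C^{30}$ which maps one onto the other. More generally, any two positive integers of the same parity whose ratio is close enough to $1$ are the multiplicities of two $(1+\varepsilon)$-bi-Lipschitz equivalent isolated singularities.
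\end{abstract}

\maketitle

\section{Introduction}

The multiplicity $m(X,0)$ of a reduced, pure dimensional complex analytic germ equals one exactly when the germ is smooth. This first value can often be read from the topology or from the metric. The topology of the link detects it for normal surfaces, by D. Mumford \cite{Mumford:1961}, and for cones, by D. Prill \cite{Prill:1967}. The Euclidean distance detects it in general: a germ which is bi-Lipschitz homeomorphic to a smooth germ is smooth \cite{BirbrairFLS:2016,Sampaio:2016}. A. Fernandes and J. E. Sampaio \cite{FernandesS:2021} showed that much weaker metric information is enough. For instance, an isolated singularity which is locally metrically conical and whose link is a homotopy sphere is in fact a smooth point.

Which homeomorphisms preserve the higher multiplicities? This problem goes back to O. Zariski \cite{Zariski:1971}, who asked whether all ambient homeomorphisms do so in the case of hypersurfaces. Counterexamples have recently been announced (see \cite{OpenAI:2026}). The version of his question for ambient bi-Lipschitz homeomorphisms has a positive answer in $\C^N$ for $N\leq 4$, and it is open in general \cite{Sampaio:2026}. In arbitrary codimension, the multiplicity is a bi-Lipschitz invariant of curves and surfaces \cite{BobadillaFS:2018}. L. Birbrair, Fernandes, Sampaio and M. Verbitsky \cite{BirbrairFSV:2020} proved that it is not an invariant in dimension at least $3$; see also \cite{FernandesJS:2023,FernandesJS:2026}. Their homeomorphisms come from the classification of simply connected $5$-manifolds, which gives no control of the Lipschitz constants.

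Two classical positive results hold in every dimension and codimension. Y.-N. Gau and J. Lipman \cite{GauL:1983} proved that the multiplicity is preserved by an ambient homeomorphism which is differentiable at the origin together with its inverse. G. Comte \cite{Comte:1998} proved that it is preserved by an $L$-bi-Lipschitz homeomorphism between $n$-dimensional germs if
$$
L^{4n}\leq 1+\frac{1}{M},
$$
where $M$ is the larger of the two multiplicities (see also \cite[Theorem 6.20]{FernandesS:2022}). This hypothesis involves the very numbers that one wants to compare, and it gets stronger as they grow. So the following question is left between the theorem of Comte and the counterexamples.

\begin{question}\label{question}
Given $N$, is there $\varepsilon>0$ such that every $(1+\varepsilon)$-bi-Lipschitz homeomorphism $(\C^N,X,0)\to(\C^N,X',0)$ between complex analytic germs preserves the multiplicity?
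\end{question}

Our main result, proved in Section \ref{sec:main}, answers it in the negative.

\begin{customthm}{\ref*{main_result}}
Let $n\geq 4$ and $N=7n+2$. There is $C>0$ such that, for every large enough integer $R$, there exist irreducible $n$-dimensional complex cones $X_R^+,X_R^-\subset\C^N$, smooth outside the origin, and a homeomorphism $h_R\colon \C^N\to\C^N$ with $h_R(0)=0$ and $h_R(X_R^+)=X_R^-$, which satisfy the following:
\begin{enumerate}
\item $m(X_R^+,0)=3nR^2+2$ and $m(X_R^-,0)=3nR^2-2$;
\item $h_R$ is $\big(1+\frac{C}{\log R}\big)$-bi-Lipschitz, and it is a diffeomorphism outside the origin;
\item $\|h_R(z)-A(z)\|\leq CR^{-1/8}\|z\|$ for all $z\in\C^N$, where $A$ is the real linear isometry which conjugates the first two coordinates.
\end{enumerate}
\end{customthm}

By item (3), the theorem of Gau and Lipman has no uniform version either: the error $o(\|z\|)$ in the definition of differentiability cannot be relaxed to $\varepsilon\|z\|$, however small $\varepsilon$ is.

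Comte's theorem follows from a comparison of volumes, which shows that the ratio of the multiplicities of almost isometric germs is close to $1$. The main consequence of our construction is a converse to this statement for integers of the same parity.

\begin{customthm}{\ref*{main_consequence}}
For each $n\geq 4$ there is $C>0$ with the following property. Let $0<\varepsilon\leq 1$ and let $m\geq m'$ be positive integers of the same parity such that $m/m'\leq 1+e^{-C/\varepsilon}$. Then there are complex cones $X,X'\subset\C^{16n+4}$ of pure dimension $n$, smooth outside the origin, with $m(X,0)=m$ and $m(X',0)=m'$, and a $(1+\varepsilon)$-bi-Lipschitz homeomorphism $(\C^{16n+4},X,0)\to(\C^{16n+4},X',0)$.
\end{customthm}

We also show that almost isometries can change the multiplicity of normal germs (Corollary \ref{normal}), and that they can change it by an arbitrarily large factor when the dimension is allowed to grow (Corollary \ref{ratio}).

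Let us describe the construction. The cone $X_R^+$ is swept out by linear spaces parametrized by an elliptic curve. These spaces depend on a holomorphic map $u$ from the curve to $\PP^1$, and the multiplicity has the form $D+\deg u$. In Section \ref{sec:key} we build an almost isometry of the ambient space which replaces $u$ by its conjugate $\bar u$ (Theorem \ref{twist}). The new cone is not complex. However, if the curve is very long and $u$ varies slowly along it, then this cone is $C^1$-close to a complex cone $X_R^-$, whose multiplicity is $D-\deg u$. We write down $X_R^-$ by means of theta functions (Theorem \ref{torus}).

Two ideas are borrowed. An almost isometry can perform a large rotation if the rotation is spread over many scales, as in the logarithmic spiral maps of F. John \cite{John:1961}. A map from a curve can often be made holomorphic by superposing rapid holomorphic oscillations on it, as in the approximation theorem of A. Gournay \cite{Gournay:2012}. We do not use any result from these two papers.

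Our examples have high codimension, and they do not settle the bi-Lipschitz version of Zariski's question for hypersurfaces. Other cases which we leave open are listed in Remark \ref{open}.

\section{Preliminaries}

Subsets of $\C^N$ carry the Euclidean distance. A map $h$ is {\bf $L$-bi-Lipschitz} if
$$
L^{-1}\|z-z'\|\leq \|h(z)-h(z')\|\leq L\|z-z'\| \quad\mbox{for all } z,z'.
$$
A {\bf complex cone} is an algebraic set which is a union of complex lines through the origin. The multiplicity at $0$ of a pure dimensional complex cone is the degree of its projectivization. We regard the points of a projective space $\PP(E)$ as lines in $E$. The {\bf degree} of a holomorphic map from a compact Riemann surface to $\PP(E)$ is the degree of the pull-back of $\mathcal O(1)$. The letter $C$ denotes positive constants, which may change from line to line.

\begin{definition}
A map $h\colon\C^N\to\C^N$ is {\bf conical} if it is $C^\infty$ outside the origin and $h(tz)=th(z)$ for all real $t\geq 0$. Its {\bf defect} is
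$$
\df(h)=\sup_{z\neq 0}\ \inf_{O}\ \|dh_z-O\|,
$$
where $O$ runs over the real linear isometries of $\C^N$.
\end{definition}

\begin{lemma}\label{defect}
Let $N\geq 2$ and let $h\colon\C^N\to\C^N$ be a conical map with $\df(h)\leq\varepsilon\leq 1/2$. Then $h$ is a $(1+2\varepsilon)$-bi-Lipschitz homeomorphism, and it is a diffeomorphism outside the origin. If $F,F'$ are linear subspaces of the same dimension and $h(F)\subset F'$, then $h(F)=F'$.
\end{lemma}
\begin{proof}
The singular values of $dh_z$ lie in $[1-\varepsilon,1+\varepsilon]$. By Euler's formula $h(z)=dh_z(z)$, so $(1-\varepsilon)\|z\|\leq\|h(z)\|\leq(1+\varepsilon)\|z\|$. Hence $h$ restricts to a proper local diffeomorphism of $\C^N\setminus\{0\}$, that is, to a covering map. Since this space is simply connected, the restriction is a diffeomorphism. The differentials of $h$ and $h^{-1}$ have norm at most $1+2\varepsilon$, and integration along segments gives the Lipschitz bounds. Finally, $h(F)$ is closed in $F'$, and it is open in $F'$ by invariance of domain.
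\end{proof}

The next lemma follows from the fact that the multiplicity is the volume density \cite{Draper:1969}.

\begin{lemma}[\cite{Comte:1998}]\label{comte}
If there is an $L$-bi-Lipschitz homeomorphism between two complex analytic germs $(X,0)$ and $(X',0)$ of pure dimension $n$, then
$$
L^{-4n}\,m(X,0)\leq m(X',0)\leq L^{4n}\,m(X,0).
$$
\end{lemma}

Our cones are of the following kind.

\begin{lemma}\label{scroll}
Let $E$ be a complex vector space of dimension $n\geq 2$ and let $Y$ be a compact connected Riemann surface. Let $\lambda\colon Y\to\PP^k$ be a holomorphic embedding of degree $d_1$, and let $\alpha\colon Y\to\PP(E^*)$ be a holomorphic map of degree $d_2$. Then
$$
S=\bigcup_{y\in Y}\ker\alpha(y)\otimes\lambda(y)\ \subset\ E\otimes\C^{k+1}
$$
is an irreducible $n$-dimensional complex cone, smooth outside the origin, and $m(S,0)=(n-1)d_1+d_2$.
\end{lemma}
\begin{proof}
The spaces $\ker\alpha(y)\otimes\lambda(y)$ form a holomorphic vector bundle $\mathcal V$ of rank $n-1$ over $Y$. The exact sequence
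$$
0\to\ker\alpha\to E\otimes\mathcal O_Y\to\alpha^*\mathcal O(1)\to 0
$$
gives $\deg\mathcal V=-d_2-(n-1)d_1$. The bundle of lines $\PP(\mathcal V)$ is a connected complex submanifold of $\PP(E)\times Y$. By means of $\lambda$ and the Segre embedding, it is mapped isomorphically onto the projectivization of $S$. The hyperplane class $H$ of $\PP(\mathcal V)$ satisfies $H^{n-1}+c_1(\mathcal V)H^{n-2}=0$, so its degree is $-\deg\mathcal V$.
\end{proof}

We finish this section by recalling the classical theta functions of the square lattice (see \cite[Chapter I]{Mumford:1983}). For integers $\nu\geq 2$ and $0\leq a<\nu$, and for $(x,y)\in\R^2$, put
$$
\Theta^\nu_a(x,y)=\sum_{k\equiv a \ (\mathrm{mod}\ \nu)}\exp\Big(-\pi\nu\big(y+\tfrac{k}{\nu}\big)^2+2\pi ikx\Big).
$$

\begin{lemma}\label{theta}
These functions have the following properties:
\begin{enumerate}
\item[(i)] $\Theta^\nu_a(x+1,y)=\Theta^\nu_a(x,y)$ and $\Theta^\nu_a(x,y+1)=e^{-2\pi i\nu x}\,\Theta^\nu_a(x,y)$;
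\item[(ii)] $\Theta^\nu_a(x,y)=e^{-\pi\nu y^2}\theta^\nu_a(x+iy)$, where $\theta^\nu_a$ is an entire function;
\item[(iii)] $\Theta^\nu_0$ and $\Theta^\nu_1$ have no common zero;
\item[(iv)] $[\Theta^3_0:\Theta^3_1:\Theta^3_2]$ is an embedding of $\R^2/\Z^2$ in $\PP^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) follows by shifting $k$. Item (ii) holds with
$$
\theta_a^\nu(w)=\sum_{k\equiv a\ (\mathrm{mod}\ \nu)}\exp(-\pi k^2/\nu+2\pi ikw).
$$
Up to a nowhere vanishing factor, this is Jacobi's function $\vartheta(\nu w+ia,i\nu)$. The zeros of $\vartheta(\cdot,i\nu)$ are the points of $\frac12+\frac{i\nu}{2}+\Z+i\nu\Z$. So the zeros of $\Theta^\nu_a$ satisfy $y\equiv\frac12-\frac a\nu \pmod 1$, which gives (iii). The functions $\theta^3_0,\theta_1^3,\theta_2^3$ form a basis of the sections of a line bundle of degree $3$ on $\C/\Z[i]$. Such a bundle is very ample, which gives (iv).
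\end{proof}

\section{Almost isometries and families of linear spaces}\label{sec:key}

From now on we fix $n\geq 4$ and the Hermitian spaces
$$
E=\C^2\oplus\C^2\oplus\C^{n-4},\qquad V=E\otimes\C^7,\qquad \C^N=\C^2\oplus V,
$$
so that $N=7n+2$. We write $\mu=(\mu_0,\mu_1,\mu_2)$ for a vector of $E$, with $\mu_a=(\mu_{a0},\mu_{a1})$ for $a=0,1$. We write $\ell=(\ell_0,\dots,\ell_6)$ for a vector of $\C^7$ and $z=(p,v)$ for a vector of $\C^N$. Thus $A(p,v)=(\bar p,v)$.

The group $SU(2)$ acts in the standard way on the first two summands of $E$ and trivially on the third one. Hence it acts unitarily on $V$, and it preserves $E\otimes\lambda$ for each $\lambda\in\PP^6$. The linear map
$$
\tau\colon V\to\C^2,\qquad \tau(\mu\otimes\ell)=\ell_0\mu_0+\ell_1\mu_1,
$$
is $SU(2)$-equivariant and has norm $\sqrt2$. Let $\Omega\subset\PP^6$ be the open set where $(\ell_0,\ell_1)\neq(0,0)$. For $\lambda\in\Omega$, the map $\tau$ sends $E\otimes\lambda$ onto $\C^2$. So, for $u=[u_0:u_1]\in\PP^1$, the linear space
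$$
P(\lambda,u)=\{v\in E\otimes\lambda;\ u\cdot\tau(v)=0\}
$$
has dimension $n-1$, where $u\cdot p=u_0p_0+u_1p_1$. Finally, for $\eta>0$ we consider the complex linear embedding
$$
\iota_\eta\colon V\to\C^N,\qquad \iota_\eta(v)=(\tau(v)/\eta,\ v).
$$

\begin{theorem}\label{twist}
Let $K\subset\Omega$ be compact. There is $C>0$ such that for each $0<\eta<1/2$ there exists a conical map $\Phi\colon\C^N\to\C^N$ with the following properties:
\begin{enumerate}
\item[(a)] $\df(\Phi)\leq C/|\log\eta|$;
\item[(b)] $\|\Phi(z)-A(z)\|\leq C\eta^{1/4}\|z\|$ for all $z\in\C^N$;
\item[(c)] $\Phi(\iota_\eta P(\lambda,u))\subset\iota_\eta P(\lambda,\bar u)$ for all $\lambda\in K$ and $u\in\PP^1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with two auxiliary maps, which do not depend on $\eta$.

\begin{claim}\label{claim_g}
There is a smooth map $(t,p)\mapsto g_t(p)$ from $[0,1]\times(\C^2\setminus\{0\})$ to $SU(2)$, which depends only on $t$ and $p/\|p\|$, such that $g_0(p)=I$ and $g_1(p)p=\bar p$.
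\end{claim}
\begin{proof}
Consider the following elements of $SU(2)$:
$$
q(p)=\frac1{\|p\|}\begin{pmatrix}p_0&-\bar p_1\\ p_1&\bar p_0\end{pmatrix},\qquad
\rho_t=\begin{pmatrix}\cos\frac{\pi t}2&-\sin\frac{\pi t}2\\[2pt] \sin\frac{\pi t}2&\cos\frac{\pi t}2\end{pmatrix}.
$$
Put $g_t(p)=\rho_t\,q(p)\,\rho_t^{-1}q(p)^{-1}$. Clearly $g_0(p)=I$. Since $\rho_1q(p)\rho_1^{-1}=q(\bar p)$ and $q(p)^{-1}p=(\|p\|,0)$, we have $g_1(p)p=\bar p$.
\end{proof}

\begin{claim}\label{claim_kappa}
There is a smooth map $[v]\mapsto\kappa_{[v]}$ from $\PP(V)$ to $\operatorname{Hom}(\C^2,V)$ such that, whenever $\lambda\in K$ and $0\neq v\in E\otimes\lambda$, the map $\kappa_{[v]}$ takes values in $E\otimes\lambda$ and $\tau\circ\kappa_{[v]}$ is the identity.
\end{claim}
\begin{proof}
For $[\ell]\in\Omega$, the linear map
$$
p\longmapsto\frac{(\bar\ell_0p,\ \bar\ell_1p,\ 0)\otimes\ell}{|\ell_0|^2+|\ell_1|^2}
$$
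depends only on $[\ell]$ and is a right inverse of $\tau$. Multiply it by a smooth function of $[\ell]$ which has compact support in $\Omega$ and equals $1$ on $K$. We get a smooth map on the Segre variety $\PP(E)\times\PP^6$. This is a closed submanifold of $\PP(V)$, so the map extends smoothly to $\PP(V)$.
\end{proof}

Fix a smooth function $\chi\colon\R\to[0,1]$ which is $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,+\infty)$. For $p\neq0$ and $v\neq 0$ we put
$$
t(p,v)=\chi\left(\frac{\log(\|v\|/\|p\|)}{\log\eta}\right),\qquad G=G(p,v)=g_{t(p,v)}(p).
$$
Then
\begin{equation}\label{eq:G}
G=I\ \mbox{ if }\ \|v\|\geq\eta^{1/4}\|p\|,\qquad G=g_1(p)\ \mbox{ if }\ \|v\|\leq\eta^{1/2}\|p\|.
\end{equation}
In particular, $G$ extends smoothly to $\C^N\setminus\{0\}$. We define $\Phi(0)=0$ and
$$
\Phi(p,v)=\big(\bar p,\ Gv+r(p,v)\big),\qquad\mbox{where}\quad r(p,v)=\eta\,\kappa_{[v]}(\bar p-Gp).
$$
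By (\ref{eq:G}) and Claim \ref{claim_g}, the term $r$ vanishes where $\|v\|\leq\eta^{1/2}\|p\|$, so it extends by zero to $v=0$. Hence $\Phi$ is a conical map.

\begin{claim}
$\Phi$ satisfies {\rm (a)} and {\rm (b)}.
\end{claim}
\begin{proof}
By continuity we may assume that $p\neq 0$ and $v\neq0$. The differential $dG$ vanishes unless $\|v\|\leq\eta^{1/4}\|p\|$. In that region
$$
\|dt\|\leq\frac{C}{|\log\eta|}\left(\frac1{\|v\|}+\frac1{\|p\|}\right)\leq\frac{2C}{|\log\eta|\,\|v\|},
$$
and therefore
\begin{equation}\label{eq:dG}
\|dG\|\leq\frac{C}{\|p\|}+\frac{C}{|\log\eta|\,\|v\|}.
\end{equation}
Thus $\|v\|\,\|dG\|\leq C\eta^{1/4}+C/|\log\eta|$ everywhere. On the support of $r$ we have $\|p\|/\|v\|\leq\eta^{-1/2}$. The map $v\mapsto\kappa_{[v]}$ is bounded, and its differential has norm at most $C/\|v\|$. Using (\ref{eq:dG}) again, we get
$$
\|dr\|\leq C\eta\left(1+\frac{\|p\|}{\|v\|}+\|p\|\,\|dG\|\right)\leq C\eta^{1/2}.
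$$
At the point $(p,v)$, the differential of $\Phi$ differs from the real linear isometry $(\dot p,\dot v)\mapsto(\overline{\dot p},G\dot v)$ by at most $\|v\|\,\|dG\|+\|dr\|$. This proves (a).

By (\ref{eq:G}) we have $\|Gv-v\|\leq2\eta^{1/4}\|p\|$. Since $\|r\|\leq C\eta\|p\|$, we obtain (b).
\end{proof}

It remains to prove (c). Let $\lambda\in K$ and $0\neq v\in P(\lambda,u)$, and write $\iota_\eta(v)=(p,v)$. Then $\tau(v)=\eta p$ and $u\cdot p=0$. By Claim \ref{claim_kappa}, the vector $v'=Gv+r(p,v)$ belongs to $E\otimes\lambda$, and
$$
\tau(v')=\eta\,Gp+\eta\,(\bar p-Gp)=\eta\,\bar p.
$$
So $\Phi(p,v)=(\bar p,v')=\iota_\eta(v')$. Since $\bar u\cdot\bar p=0$, we have $v'\in P(\lambda,\bar u)$.
\end{proof}

Next we construct the families of linear spaces to which Theorem \ref{twist} will be applied. Our elliptic curves become longer and longer, but all of them lie in the fixed real torus $T=\R^4/\Z^4$. This is what will make the estimates uniform.

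For a positive integer $R$, let $Y_R=\C/R\Z[i]$. For $c\in[0,1/R)$, let
$$
j_c\colon Y_R\to T,\qquad j_c(x+iy)=\Big(x,\ y,\ \frac xR+c,\ \frac yR\Big).
$$
Suppose that $j_c(x+iy)=j_{c'}(x'+iy')$. Then $x-x'\in\Z$, so $c-c'\in\frac1R\Z$ and $c=c'$. It follows that $x-x'$ and $y-y'$ belong to $R\Z$. Hence the maps $j_c$ are embeddings with pairwise disjoint images.

\begin{theorem}\label{torus}
Let $\nu\geq 2$ be an integer. There exist $s_0>0$, a smooth map $u\colon T\to\PP^1$ and smooth families of smooth maps
$$
\lambda_s\colon T\to\Omega,\qquad \alpha_s^+,\alpha_s^-\colon T\to\PP(E^*)\qquad(|s|<2s_0)
$$
with the following properties:
\begin{enumerate}
\item[(a)] each $\lambda_s$ is an embedding;
\item[(b)] for every $s$, at every point of $T$,
$$
\ker\alpha^+_s\otimes\lambda_s=P(\lambda_s,u)\qquad\mbox{and}\qquad\ker\alpha_0^-\otimes\lambda_s=P(\lambda_s,\bar u);
$$
\item[(c)] if $s=1/R\leq s_0$ and $c\in[0,1/R)$, then the maps $\lambda_s\circ j_c$ and $\alpha_s^\pm\circ j_c$ are holomorphic on $Y_R$, of degrees $3R^2$ and $3R^2\pm\nu$ respectively.
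\end{enumerate}
\end{theorem}
\begin{proof}
Let $(x_1,y_1,x_2,y_2)$ be the coordinates of $\R^4$. We put
$$
u=[\Theta_0^\nu(x_2,y_2):\Theta_1^\nu(x_2,y_2)].
$$
We define $\lambda_s=[\ell_0:\dots:\ell_6]$ by
$$
\begin{array}{rcll}
\ell_a&=&\Theta^3_a(x_1,y_1), & a=0,1,2,\\[3pt]
\ell_{3+a}&=&e^{2\pi ix_2}\,\Theta^3_a(x_1,\,y_1+s/3), & a=0,1,\\[3pt]
\ell_{5+a}&=&e^{2\pi i(y_2-sy_1)}\,\Theta^3_a(x_1-s/3,\,y_1),\quad & a=0,1.
\end{array}
$$
By Lemma \ref{theta} (i), these seven functions are $1$-periodic in $x_1$, $x_2$ and $y_2$, and each of them is multiplied by $e^{-6\pi ix_1}$ under $y_1\mapsto y_1+1$. By Lemma \ref{theta} (iii), the maps $u\colon T\to\PP^1$ and $\lambda_s\colon T\to\Omega$ are well defined.

Consider the quadratic forms
$$
Q_s^+(\xi)=3\xi_1^2+\nu\xi_2^2,\qquad Q_s^-(\xi)=(3+2\nu s^2)\xi_1^2-4\nu s\,\xi_1\xi_2+\nu\xi_2^2.
$$
They are positive definite for small $s$, and they are chosen so that
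\begin{equation}\label{eq:Q}
Q_s^\pm(\xi_1+y,\ \xi_2+sy)=Q_s^\pm(\xi)+2y\,(3\xi_1\pm\nu s\,\xi_2)+(3\pm\nu s^2)\,y^2.
\end{equation}
For $a,b\in\{0,1\}$ and small $s$, let
$$
\varphi^\pm_{ab}=\sum_{\substack{k_1\equiv a\ (\mathrm{mod}\ 3)\\ k_2\equiv b\ (\mathrm{mod}\ \nu)}}\exp\Big(-\pi Q_s^\pm\big(y_1+\tfrac{k_1}3,\ y_2+\tfrac{k_2}\nu\big)+2\pi i(k_1x_1\pm k_2x_2)\Big).
$$
These are smooth functions of $(s,x_1,y_1,x_2,y_2)$, and they are $1$-periodic in $x_1$ and $x_2$. They are multiplied by $e^{-6\pi ix_1}$ under $y_1\mapsto y_1+1$, and by $e^{\mp2\pi i\nu x_2}$ under $y_2\mapsto y_2+1$. Moreover,
\begin{equation}\label{eq:product}
\begin{array}{ll}
\varphi^+_{ab}=\Theta^3_a(x_1,y_1)\,\Theta^\nu_b(x_2,y_2)&\mbox{for all } s,\\[4pt]
\varphi^-_{ab}=\Theta^3_a(x_1,y_1)\,\overline{\Theta^\nu_b(x_2,y_2)}\quad&\mbox{for } s=0.
\end{array}
\end{equation}
By Lemma \ref{theta} (iii) and the compactness of $T$, for each sign and for small $s$ the four functions $\varphi^\pm_{ab}$ have no common zero. We let $\alpha_s^\pm$ be the class of the linear form
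$$
\mu\longmapsto\sum_{a,b\in\{0,1\}}\varphi^\pm_{ab}\,\mu_{ab}.
$$
Since $\ell_0$ and $\ell_1$ do not depend on $s$, and $u\cdot\tau(\mu\otimes\ell)=\sum_{a,b}\ell_au_b\mu_{ab}$, item (b) follows from (\ref{eq:product}).

\begin{claim}
$\lambda_s$ is an embedding for small $s$.
\end{claim}
\begin{proof}
Embeddings of a compact manifold form an open set in the $C^1$ topology, so it is enough to consider $s=0$. By Lemma \ref{theta} (iv), the point $(x_1,y_1)\in\R^2/\Z^2$ is a smooth function of $[\ell_0:\ell_1:\ell_2]$. Near any point of $T$ we have $\ell_a\neq0$ for some $a\in\{0,1\}$, and there $e^{2\pi ix_2}=\ell_{3+a}/\ell_a$ and $e^{2\pi iy_2}=\ell_{5+a}/\ell_a$. Thus $\lambda_0$ is an injective immersion.
\end{proof}

We choose $s_0$ so that all of the above holds for $|s|<2s_0$. Now let $s=1/R\leq s_0$. We restrict our functions to the plane $(x,y,sx+c,sy)$ and write $w=x+iy$.

\begin{claim}\label{claim_hol}
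The maps $\lambda_s\circ j_c$ and $\alpha_s^\pm\circ j_c$ are holomorphic.
\end{claim}
\begin{proof}
By Lemma \ref{theta} (ii), on this plane we have
$$
\begin{array}{rcl}
e^{3\pi y^2}\ell_a&=&\theta^3_a(w),\\[3pt]
e^{3\pi y^2}\ell_{3+a}&=&e^{2\pi ic-\pi s^2/3}\,e^{2\pi isw}\,\theta_a^3(w+is/3),\\[3pt]
e^{3\pi y^2}\ell_{5+a}&=&\theta_a^3(w-s/3).
\end{array}
$$
By (\ref{eq:Q}) with $\xi=(k_1/3,k_2/\nu)$, we also have
$$
e^{\pi(3\pm\nu s^2)y^2}\varphi^\pm_{ab}=\sum_{k_1,k_2}\exp\Big(-\pi Q_s^\pm\big(\tfrac{k_1}3,\tfrac{k_2}\nu\big)\pm2\pi ik_2c+2\pi i(k_1\pm sk_2)w\Big).
$$
All the right hand sides are entire functions of $w$. So the homogeneous coordinates of each of the three maps are holomorphic up to a common positive factor.
\end{proof}

\begin{claim}
The degree of $\lambda_s\circ j_c$ is $3R^2$, and the degree of $\alpha_s^\pm\circ j_c$ is $3R^2\pm\nu$.
\end{claim}
\begin{proof}
Let $F(x,y)$ be the restriction to our plane of a general linear combination of the functions $\varphi^\pm_{ab}$, for a fixed sign. By the proof of Claim \ref{claim_hol} and the argument principle, the degree of $\alpha_s^\pm\circ j_c$ is the winding number of $F$ along the boundary of the square $[0,R]^2$. The transformation rules of $\varphi_{ab}^\pm$ give
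$$
F(x+R,y)=F(x,y),\qquad F(x,y+R)=e^{-6\pi iRx\,\mp\,2\pi i\nu(x/R+c)}F(x,y).
$$
So the contributions of the vertical sides cancel. The upper side is run from $x=R$ to $x=0$, and the two horizontal sides together contribute $3R^2\pm\nu$. For a linear combination of the functions $\ell_a$ the factor is $e^{-6\pi iRx}$, and the same computation gives $3R^2$.
\end{proof}
This proves (c) and completes the proof of Theorem \ref{torus}.
\end{proof}

\section{On the change of multiplicity}\label{sec:main}

We can now prove the main result. Its consequences follow the proof.

\begin{theorem}\label{main_result}
Let $n\geq 4$ and $N=7n+2$. There is $C>0$ such that, for every large enough integer $R$, there exist irreducible $n$-dimensional complex cones $X_R^+,X_R^-\subset\C^N$, smooth outside the origin, and a homeomorphism $h_R\colon \C^N\to\C^N$ with $h_R(0)=0$ and $h_R(X_R^+)=X_R^-$, which satisfy the following:
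\begin{enumerate}
\item $m(X_R^+,0)=3nR^2+2$ and $m(X_R^-,0)=3nR^2-2$;
\item $h_R$ is $\big(1+\frac{C}{\log R}\big)$-bi-Lipschitz, and it is a diffeomorphism outside the origin;
\item $\|h_R(z)-A(z)\|\leq CR^{-1/8}\|z\|$ for all $z\in\C^N$, where $A$ is the real linear isometry which conjugates the first two coordinates.
\end{enumerate}
\end{theorem}
\begin{proof}
For later use we carry out the proof for both $\nu=2$ and $\nu=3$. The statement is the case $\nu=2$. Let $s_0$, $u$, $\lambda_s$ and $\alpha_s^\pm$ be given by Theorem \ref{torus}, and let
$$
K=\bigcup_{|s|\leq s_0}\lambda_s(T).
$$
This is a compact subset of $\Omega$. No constant below depends on $R$.

For $\zeta\in T$, let $\Pi_s(\zeta)\in\operatorname{End}(E)$ be the orthogonal projection onto $\ker\alpha_s^-(\zeta)$. We can write $\Pi_s(\zeta)-\Pi_0(\zeta)=s\,\Delta(s,\zeta)$ with $\Delta$ smooth. By Theorem \ref{torus} (a), the map
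$$
\begin{array}{ccc}
(-2s_0,2s_0)\times\PP(E)\times T&\longrightarrow&(-2s_0,2s_0)\times\PP(V)\\[2pt]
(s,[\mu],\zeta)&\longmapsto&(s,\ \mu\otimes\lambda_s(\zeta))
\end{array}
$$
is a proper embedding. Hence there is a smooth map
$$
\widetilde\Delta\colon(-2s_0,2s_0)\times\PP(V)\to\operatorname{End}(E)
$$
whose composition with this embedding is $\Delta$. We define $B_s\colon V\to V$ by $B_s(0)=0$ and
$$
B_s(v)=s\,\big(\widetilde\Delta(s,[v])\otimes I\big)\,v.
$$
By the compactness of $[-s_0,s_0]\times\PP(V)$, for $|s|\leq s_0$ and $v\neq 0$ we have
\begin{equation}\label{eq:B}
\|B_s(v)\|\leq C|s|\,\|v\|\qquad\mbox{and}\qquad\|d(B_s)_v\|\leq C|s|.
\end{equation}
If $\mu\in\ker\alpha_0^-(\zeta)$ and $\ell\in\lambda_s(\zeta)$, then $\Pi_0(\zeta)\mu=\mu$, and so
\begin{equation}\label{eq:move}
\mu\otimes\ell+B_s(\mu\otimes\ell)=\Pi_s(\zeta)\mu\otimes\ell\ \in\ \ker\alpha_s^-(\zeta)\otimes\lambda_s(\zeta).
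\end{equation}

From now on $R$ is large,
$$
s=1/R\qquad\mbox{and}\qquad\eta=R^{-1/2}.
$$

\begin{claim}\label{claim_psi}
There is a conical map $\Psi\colon\C^N\to\C^N$ such that $\|d\Psi-I\|\leq CR^{-1/2}$ and $\Psi(\iota_\eta(v))=\iota_\eta(v+B_s(v))$ for all $v\in V$.
\end{claim}
\begin{proof}
Fix a smooth function $\beta\colon\R\to[0,1]$ which is $1$ on $(-\infty,2]$ and $0$ on $[3,+\infty)$. Put $\Psi(p,0)=(p,0)$ and, for $v\neq0$,
$$
\Psi(p,v)=(p,v)+\beta\left(\frac{\eta\|p\|}{\|v\|}\right)\iota_\eta(B_s(v)).
$$
This map is conical. On the image of $\iota_\eta$ we have $\eta\|p\|=\|\tau(v)\|\leq\sqrt2\|v\|$, so the cut-off factor equals $1$ there. This gives the second assertion. The differential of the cut-off factor has norm at most $C/\|v\|$, and $\|\iota_\eta\|\leq C/\eta$. By (\ref{eq:B}), we get $\|d\Psi-I\|\leq Cs/\eta=CR^{-1/2}$.
\end{proof}

Let $\Phi$ be the map given by Theorem \ref{twist} for $K$ and $\eta$, and put
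$$
h_R=\Psi\circ\Phi.
$$
Both $\Phi$ and $\Psi$ have defect at most $C/\log R$. So, for large $R$, Lemma \ref{defect} shows that $h_R$ is a homeomorphism which satisfies (2). By Euler's formula and Claim \ref{claim_psi}, we have $\|\Psi(z)-z\|\leq CR^{-1/2}\|z\|$. Together with Theorem \ref{twist} (b), this gives (3).

For $\zeta\in T$, consider the $(n-1)$-dimensional linear spaces
$$
F^\pm(\zeta)=\iota_\eta\big(\ker\alpha^\pm_s(\zeta)\otimes\lambda_s(\zeta)\big)\subset\C^N.
$$
By Theorem \ref{torus} (b) and Theorem \ref{twist} (c), the map $\Phi$ sends $F^+(\zeta)$ into $\iota_\eta(\ker\alpha_0^-(\zeta)\otimes\lambda_s(\zeta))$. By Claim \ref{claim_psi} and (\ref{eq:move}), the map $\Psi$ sends this last space into $F^-(\zeta)$. By the last assertion of Lemma \ref{defect},
\begin{equation}\label{eq:fibres}
h_R(F^+(\zeta))=F^-(\zeta)\qquad\mbox{for all }\zeta\in T.
\end{equation}

For $c\in[0,1/R)$, we define
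$$
X^\pm_{R,c}=\bigcup_{\zeta\in j_c(Y_R)}F^\pm(\zeta).
$$
By (\ref{eq:fibres}), $h_R(X^+_{R,c})=X^-_{R,c}$. By Theorem \ref{torus} (a) and (c), Lemma \ref{scroll} applies to the maps $\lambda_s\circ j_c$ and $\alpha_s^\pm\circ j_c$. Since $\iota_\eta$ is a complex linear embedding, $X^\pm_{R,c}$ is an irreducible $n$-dimensional complex cone, smooth outside the origin, and
$$
m(X^\pm_{R,c},0)=(n-1)\cdot3R^2+3R^2\pm\nu=3nR^2\pm\nu.
$$
Taking $\nu=2$ and $X_R^\pm=X^\pm_{R,0}$, we obtain (1).
\end{proof}

\begin{remark}\label{many}
The map $h_R$ in this proof does not depend on $c$. Since $\lambda_s$ is injective and the curves $j_c(Y_R)$ are pairwise disjoint, the cones $X^+_{R,c}$, $c\in[0,1/R)$, meet each other only at the origin. The same holds for the cones $X^-_{R,c}$. Taking unions of $k\geq1$ of them, we see that $h_R$ maps a cone of multiplicity $k(3nR^2+\nu)$ onto a cone of multiplicity $k(3nR^2-\nu)$, both smooth outside the origin.
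\end{remark}

\begin{theorem}\label{main_consequence}
For each $n\geq 4$ there is $C>0$ with the following property. Let $0<\varepsilon\leq 1$ and let $m\geq m'$ be positive integers of the same parity such that $m/m'\leq 1+e^{-C/\varepsilon}$. Then there are complex cones $X,X'\subset\C^{16n+4}$ of pure dimension $n$, smooth outside the origin, with $m(X,0)=m$ and $m(X',0)=m'$, and a $(1+\varepsilon)$-bi-Lipschitz homeomorphism $(\C^{16n+4},X,0)\to(\C^{16n+4},X',0)$.
\end{theorem}
\begin{proof}
Choose $R$ so that the maps $h_R$ constructed above for $\nu=2$ and for $\nu=3$ are both $(1+\varepsilon)$-bi-Lipschitz, and put $D=3nR^2$. By item (2) of Theorem \ref{main_result}, which was proved for both values of $\nu$, this can be done with $D\leq e^{C/\varepsilon}$, where $C$ depends only on $n$. This is the constant of the statement.

Write $m-m'=2d$ and $d=2k_2+3k_3$, with $k_3\in\{0,1\}$ and $k_2\geq-1$. Then $|k_2|+k_3\leq2d$. By hypothesis $2dD\leq m'$, so the integer
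$$
k=m'+d-(|k_2|+k_3)D
$$
is non-negative.

We work in $\C^{16n+4}=\C^N\oplus\C^N\oplus\C^{2n}$ and choose a pair of cones in each summand. If the required multiplicity is zero, we take the origin and the identity map.
\begin{itemize}
\item In the first summand, Remark \ref{many} with $\nu=2$ gives a pair with multiplicities $|k_2|D+2k_2$ and $|k_2|D-2k_2$. When $k_2=-1$, we exchange the two cones and use $h_R^{-1}$.
\item In the second summand, Remark \ref{many} with $\nu=3$ gives a pair with multiplicities $k_3D+3k_3$ and $k_3D-3k_3$.
\item In the third summand, both cones are the union of the linear spaces $\{(v,av);\ v\in\C^n\}$, $a=1,\dots,k$, and the map is the identity.
\end{itemize}
Let $X$ be the union of the first members of the three pairs, and let $X'$ be the union of the second members. Their irreducible components meet only at the origin. Their multiplicities are $(|k_2|+k_3)D+k\pm d=m'+d\pm d$, that is, $m$ and $m'$. The product of the three maps is $(1+\varepsilon)$-bi-Lipschitz and sends $X$ onto $X'$.
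\end{proof}

If we do not bound the dimension of the ambient space, the germs can be taken to be normal.

\begin{corollary}\label{normal}
For every $n\geq4$ and $\varepsilon>0$ there are two $n$-dimensional normal isolated singularities with different multiplicities, in some $\C^{N'}$, which are mapped one onto the other by a $(1+\varepsilon)$-bi-Lipschitz homeomorphism of $\C^{N'}$.
\end{corollary}
\begin{proof}
Fix $R$ so that $h_R$ is $(1+\varepsilon/2)$-bi-Lipschitz, and let $X$ be one of the cones $X_R^\pm$. Its coordinate ring is a graded domain. The integral closure of this ring is obtained by adjoining finitely many homogeneous elements $f_1,\dots,f_k$ of positive degree. Allowing zero elements, we use the same $k$ for both cones.

The functions $f_i$ are holomorphic on the manifold $X\setminus\{0\}$. We extend them smoothly from the link of $X$ to the unit sphere, then to $\C^N$ by homogeneity, and we multiply them by a cut-off function. This gives a Lipschitz map $f\colon\C^N\to\C^k$ which agrees with $(f_1,\dots,f_k)$ on $X$ near $0$. For $\delta>0$, the shear $(z,z')\mapsto(z,z'+\delta f(z))$ maps the germ of $X\times\{0\}$ onto an analytic germ isomorphic to the normalization of $(X,0)$. The bi-Lipschitz constant of the shear tends to $1$ as $\delta\to0$. So, by Lemma \ref{comte}, the multiplicity is unchanged for small $\delta$.

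It remains to compose the inverse of the shear of $X_R^+$, the map $h_R\times\mathrm{id}$ and the shear of $X_R^-$, with $\delta$ small.
\end{proof}

By Lemma \ref{comte}, in a fixed dimension an almost isometry changes the multiplicity by a factor close to $1$. There is no such bound which is independent of the dimension.

\begin{corollary}\label{ratio}
For every $\varepsilon>0$ and every integer $M$, there are more than $M$ irreducible complex cones in a common affine space which are pairwise equivalent under ambient $(1+\varepsilon)$-bi-Lipschitz homeomorphisms and have pairwise different multiplicities. Moreover, the ratio between two of these multiplicities exceeds $M$.
\end{corollary}
\begin{proof}
Fix $R$ so that $h_R$ is $(1+\varepsilon)$-bi-Lipschitz, and put $m_\pm=3nR^2\pm2$. For $0\leq j\leq k$, the cone $(X_R^+)^j\times(X_R^-)^{k-j}\subset\C^{kN}$ has multiplicity $m_+^jm_-^{k-j}$. Any two of these cones are related by a product of copies of $h_R$, $h_R^{-1}$ and the identity. Such a product is $(1+\varepsilon)$-bi-Lipschitz. Now take $k$ large.
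\end{proof}

The contact structure of the link gives another approach to Mumford's theorem in higher dimension \cite{McLean:2016}. Our examples show that almost isometries do not preserve its isomorphism class.

\begin{corollary}\label{contact}
The links of $X_R^+$ and $X_R^-$ are diffeomorphic, but their canonical contact structures are not contactomorphic.
\end{corollary}
\begin{proof}
The map $z\mapsto h_R(z)/\|h_R(z)\|$ is a diffeomorphism between the links. Let $X$ be one of the two cones, and let $\mathcal V\to Y_R$ be the bundle in the proof of Lemma \ref{scroll}. Then $X\setminus\{0\}$ is the complement of the zero section in $\mathcal V$, and the link $\Sigma$ is an $\mathbb S^{2n-3}$-bundle over $Y_R$. Hence $H^2(\Sigma;\Z)\cong H^2(Y_R;\Z)\cong\Z$.

The first Chern class of the contact structure is the restriction of the first Chern class of $X\setminus\{0\}$, which is the pull-back of $c_1(\mathcal V)+c_1(TY_R)$. Since $Y_R$ is an elliptic curve, this class is $-m(X,0)$ times a generator. A contactomorphism preserves it up to sign, so it would force the two multiplicities to be equal.
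\end{proof}

\begin{remark}
Since $X_R^\pm$ are cones and $h_R$ is defined on all of $\C^N$, almost isometries do not preserve the degree of affine algebraic sets either. So the version of Comte's theorem at infinity \cite[Theorem 3.1]{Sampaio:2017} also needs a bound which depends on the degree.
\end{remark}

\begin{remark}\label{open}
We do not know the answer to Question \ref{question} for hypersurfaces, or for germs of dimension $3$. In dimension at most $2$ the multiplicity is preserved by all bi-Lipschitz homeomorphisms \cite{BobadillaFS:2018}. We do not know whether the parity assumption in Theorem \ref{main_consequence} is necessary. Finally, in a fixed dimension $n\geq4$, Lemma \ref{comte} and Theorem \ref{main_consequence} place the least distortion which can change a large multiplicity $m$ between $1+\frac{1}{Cm}$ and $1+\frac{C}{\log m}$. We do not determine its exact order.
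\end{remark}

\end{document}
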